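\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand\nCat[1]{{#1}\text{-}\mathcal{C}at}
\newcommand\W{\mathcal{W}}
\newcommand\Ci{\mathbb{S}}
\newcommand\To{\mathbb{T}}
\newcommand\CP{\mathbb{CP}}
\newcommand\NT{N_{\Theta}}
\DeclareMathOperator*{\hocolim}{hocolim}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ho}{Ho}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{paragr}[theo]{}

\title{The three model homotopy theories of strict $n$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

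\begin{document}
\maketitle

\renewcommand{\abstractname}{Résumé}
\begin{abstract}
Entre les équivalences de Thomason et les équivalences de $n$-catégories strictes se placent les équivalences de Dwyer-Kan de niveau $k$. Pour $k<n\leq\omega$, nous montrons qu'elles proviennent d'une structure de catégorie de modèles si et seulement si $k\leq 1$. Le niveau $1$ modélise les $(\infty,1)$-catégories. Dès le niveau $2$, la catégorie localisée n'admet ni produits dénombrables, ni sommes amalgamées faibles.
\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
The Dwyer--Kan equivalences of level $k$ interpolate between Thomason equivalences and equivalences of strict $n$-categories. For $k<n\leq\omega$, we prove that they are the weak equivalences of a model structure if and only if $k\leq 1$. Level $1$ models $(\infty,1)$-categories. From level $2$ on, the localized category has neither countable products nor weak pushouts.
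\end{abstract}

\section{Introduction}

By a theorem of Quillen \cite{Illusie}, small categories model homotopy types, and Grothendieck \cite{PS} proposed to found homotopy theory on them. Thomason's model structure \cite{Th80} guarantees that all homotopy limits and colimits are available in this setting. For strict higher categories there are several natural notions of weak equivalence, and one wants to know which of them give homotopy theories of the same quality.

For $2$-categories, Chiche \cite{Chiche} singles out three classes: the equivalences of $2$-categories, the Dwyer--Kan equivalences and the Thomason equivalences. Each is now known to belong to a model structure. The first was treated by Lack \cite{Lack}. The third was treated by Ara and Maltsiniotis \cite{AM14}, and Chiche's theorem shows that it models homotopy types. Pavlov \cite{Pavlov} treated the second, and confirmed the expectation, recorded in \cite{Chiche}, that it models $(\infty,1)$-categories.

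For $n$-categories there is one such class $\W_k$ for every integer $k\leq n$. One keeps the cells of dimension less than $k$, and retains only the homotopy types of the $(n-k)$-categories of $k$-cells (Definition \ref{DefW}). The two ends of this sequence are understood. For finite $n$, the class $\W_n$ belongs to the folk model structure of Lafont, Métayer and Worytkiewicz \cite{LMW}. The class $\W_0$ consists of the Thomason equivalences. Gagna \cite{Gagna} proved that it models homotopy types, and the model structure conjectured in \cite{AM14} is constructed in the recent preprint \cite{OpenAI}. As far as we know, the intermediate classes have not been treated for any $n\geq 3$. We settle all cases.

\begin{theo}\label{Main}
Let $0\leq k<n\leq\omega$. The following conditions are equivalent.
\begin{itemize}
\item[(a)] $k\leq 1$.
\item[(b)] $\W_k$ is the class of weak equivalences of a model structure on $\nCat{n}$.
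\item[(c)] The localized category $\W_k^{-1}\nCat{n}$ has countable products.
\item[(d)] The localized category $\W_k^{-1}\nCat{n}$ has weak pushouts.
\item[(e)] The localized category $\W_k^{-1}\nCat{n}$ is equivalent to the homotopy category of $(\infty,k)$-categories.
\end{itemize}
When they hold, the model structure can be chosen combinatorial and left proper, and the equivalence in (e) comes from an equivalence of $\infty$-categories.
\end{theo}

Thus, in every dimension, the only members of the sequence that come from model categories are the three already present in dimension $2$. The case $k=0$ of the theorem is not new, nor is the case $(k,n)=(1,2)$. The main point is the failure of (b), (c) and (d) for $k\geq2$.

This failure should be distinguished from two known phenomena. By the Eckmann--Hilton argument, the endomorphisms of an identity cell form a strictly commutative monoid. This is why strict higher groupoids miss most homotopy types \cite{Simpson,Ara}, and for the same reason the $n$-categories cannot yield all $(\infty,k)$-categories when $k\geq 2$. But a theory can have too few objects and still be a good homotopy theory: strict $\omega$-groupoids form a model category \cite{AMe}, and so do simplicial commutative monoids. Secondly, Pavlov \cite{Pavlov} shows that no model structure on $\mathcal{C}at$ with the Thomason equivalences is cartesian. This obstructs the usual construction by enrichment, but not existence, as his own theorem demonstrates. Our obstruction lies in the ordinary localized category, so it does not depend on any choice of cofibrations or of comparison functor.

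Here is the idea. Let $c$ be a $(k-2)$-cell and $f$ an endomorphism of $c$. A loop of $k$-cells $1_c\to f$ and a loop of $k$-cells $f\to 1_c$ compose to give a torus $t(s,s')$ in the commutative monoid of endomorphisms of $1_c$. We show that there is always an integer $r$ for which
\[
t(s,s')+(r+1)\,t(0,0)\ \simeq\ t(s,0)+t(0,s')+r\,t(0,0).
\]
No such relation holds in topological commutative monoids. We then show, using complex projective spaces, that $r$ cannot be bounded. This gives a sequence of $(k+1)$-categories whose product, if it existed, would contain a torus satisfying the relation for no $r$.

The obstruction only involves $2$-types, and it is the only one among truncated homotopy types. Let $\W_k^m$ be the variant of $\W_k$ in which homotopy types are replaced by $m$-types.

\begin{theo}\label{MainTrunc}
Let $0\leq k<n\leq\omega$ and $0\leq m\leq\infty$. The class $\W_k^m$ is the class of weak equivalences of a model structure on $\nCat{n}$ if and only if $k\leq1$ or $m\leq 1$.
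\end{theo}

Section \ref{SecPrelim} collects the results we quote. In Section \ref{SecInt} we use Quillen's Theorem A to extend Thomason's description of homotopy colimits \cite{Th79} to diagrams of $n$-categories indexed by a category, and we deduce a lax monoidal homotopy inverse of the nerve. Section \ref{SecLow} contains the existence results. They rest on Smith's theorem and on Grothendieck's notion of $\W$-cofibration, a combination already used in the appendix of \cite{AM14}. Section \ref{SecTori} proves the two statements about tori. It borrows the telescope argument familiar from group completion, and the symmetric products of Dold and Thom \cite{DT}. Section \ref{SecHigh} derives the obstruction, and Section \ref{SecEnd} concludes.

\section{Conventions, reminders and preliminaries}\label{SecPrelim}

\begin{paragr}
All $n$-categories are small and strict, and so are their morphisms. They form a locally finitely presentable category $\nCat{n}$. We allow $n=\omega$, with $\omega-k=\omega$; the integer $k$ is always finite. Given parallel $(k-1)$-cells $a,b$ of an $n$-category $A$, we write $A(a,b)$ for the $(n-k)$-category whose objects are the $k$-cells from $a$ to $b$. These are the \emph{$k$-homs} of $A$. The only $0$-hom is $A$ itself. If $E$ is a functor on $\nCat{(n-k)}$ preserving finite products, $E_*A$ denotes the result of applying $E$ to all $k$-homs. It is a $k$-category if $E$ takes values in sets.

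The \emph{suspension} $\Sigma X$ has two objects $0$ and $1$, with $\Sigma X(0,1)=X$, $\Sigma X(1,0)=\varnothing$, and no endomorphisms other than identities. We write $D_i$ for the $i$-fold suspension of the point. A \emph{strict transformation} between morphisms $X\to Y$ is a morphism $X\times[1]\to Y$, where $[q]$ is the ordered set $\{0<\dots<q\}$.
\end{paragr}

\begin{paragr}\label{Nerves}
Let $N$ be the Street nerve \cite{Street}, and let $|X|$ be the geometric realization of $NX$, a compactly generated space. The functor $N$ preserves products and filtered colimits, and extends the usual nerve of categories. In particular it turns strict transformations into homotopies. The vertices and edges of $NX$ are the objects and $1$-cells of $X$. A morphism $X\to Y$ is an \emph{$m$-equivalence} if $|X|\to|Y|$ induces bijections on $\pi_i$ for all $i\leq m$ and all base points. For $m=\infty$ these are the \emph{Thomason equivalences}.

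For $1\leq d\leq\omega$, let $\Theta_d\subset\nCat{d}$ be Joyal's category of cells. For a $d$-category $X$, let $\NT X$ be the nerve of the category $\Theta_d/X$. We use the following theorem of Ara and Maltsiniotis \cite[\S5]{AMnerfs}: \emph{$N$ and $\NT$ are isomorphic as functors from $\nCat{d}$ to the homotopy category of simplicial sets.} Hence they define the same $m$-equivalences, and $|\theta|$ is contractible for $\theta\in\Theta_d$.
\end{paragr}

\begin{paragr}\label{Folk}
A morphism $u:A\to B$ is an \emph{equivalence} if, for all $i\geq0$, all parallel $(i-1)$-cells $a,b$ and every $i$-cell $y:ua\to ub$, there are an $i$-cell $x:a\to b$ and a weakly invertible cell $ux\to y$. (For $i=0$ there are no $a,b$.) Composition with a weakly invertible $1$-cell is an equivalence between $1$-homs; this is the division lemma of \cite{LMW}.

The equivalences are the weak equivalences of the combinatorial \emph{folk} model structure on $\nCat{n}$, and likewise on the category of $(k+1)$-categories with invertible $(k+1)$-cells (\cite{LMW,AMe}; see \cite[Theorem 6.19]{AL}). They are stable under filtered colimits. Every object is fibrant, and the cofibrations are generated by the reflections of the inclusions $\partial D_i\to D_i$. Thus freely adjoining a cell is a cofibration. We write $\Ho(\nCat{k})$ for the folk homotopy category.
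\end{paragr}

\begin{df}\label{DefW}
Let $k\leq n$ and $0\leq m\leq\infty$. A morphism $u:A\to B$ of $\nCat{n}$ belongs to $\W_k^m$ if it induces $m$-equivalences $A(a,b)\to B(ua,ub)$ on all $k$-homs, and if $(\pi_0)_*u$ is an equivalence of $k$-categories. The elements of $\W_k=\W_k^\infty$ are the \emph{Dwyer--Kan equivalences of level $k$}.
\end{df}

\begin{paragr}
Let $C$ be a finite CW-complex. The functor $X\mapsto[C,|X|]$ of free homotopy classes preserves finite products. Applying it to the $k$-homs of an $n$-category $A$ gives a $k$-category $h_CA$. A map $g:C\to C'$ induces a natural transformation $g^*:h_{C'}\to h_C$.
\end{paragr}

\begin{lemma}\label{hC}
If $C$ has dimension at most $2$, then $h_C$ sends $\W_k^2$ to equivalences of $k$-categories.
\end{lemma}

\begin{proof}
Let $u:A\to B$ be in $\W_k^2$. Since $[C,-]$ only depends on $2$-types, $h_Cu$ is bijective on $k$-cells with given source and target. The morphism $(\pi_0)_*B\to h_CB$ given by constant maps is the identity below dimension $k$ and preserves weakly invertible cells. So the conditions in dimensions $i<k$ pass from $(\pi_0)_*u$ to $h_Cu$.
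\end{proof}

Following \cite{BSP}, we call a $k$-category \emph{gaunt} if all its weakly invertible cells are identities.

\begin{lemma}\label{Gaunt}
Let $Y$ be a cofibrant $k$-category and $\Gamma$ a gaunt one. Every morphism $Y\to\Gamma$ of $\Ho(\nCat{k})$ comes from exactly one morphism of $\nCat{k}$.
\end{lemma}

\begin{proof}
We first show, by induction on $k$, that if $w:Y\to Y'$ is any equivalence and $\varphi,\psi:Y'\to\Gamma$ satisfy $\varphi w=\psi w$, then $\varphi=\psi$. For $k=0$ the map $w$ is bijective. Let $k>0$, and let $y_1',y_2'$ be objects of $Y'$. Choose weakly invertible $1$-cells $e_1:y_1'\to wy_1$ and $e_2:wy_2\to y_2'$. Both $\varphi$ and $\psi$ send them to identities, so $\varphi$ and $\psi$ agree on objects. For the same reason they agree after precomposition with the equivalence
\[
Y(y_1,y_2)\longrightarrow Y'(y_1',y_2'),\qquad x\longmapsto e_2\circ w(x)\circ e_1 .
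\]
The $1$-homs of $\Gamma$ are gaunt, so by induction $\varphi$ and $\psi$ agree on $Y'(y_1',y_2')$.

Now let $Y$ be cofibrant. Existence holds because $\Gamma$ is fibrant. Let $H$ be a homotopy from $\varphi$ to $\psi$, defined on a cylinder with ends $i_0,i_1$ and projection $p$. Then $Hi_0=\varphi p i_0$, and $i_0$ is an equivalence. So $H=\varphi p$, and $\psi=Hi_1=\varphi$.
\end{proof}

\begin{paragr}\label{Perfect}
A class of morphisms of a locally presentable category is \emph{perfect} if it contains the isomorphisms, has the $2$ out of $3$ property, is stable under filtered colimits, and is generated by a set under filtered colimits. The weak equivalences of a combinatorial model category form a perfect class as soon as they are stable under filtered colimits. This applies to simplicial sets, to simplicial categories \cite{Bergner}, and to the folk structures. The inverse image of a perfect class under a functor of locally presentable categories preserving filtered colimits is perfect. For these facts and the next theorem, see \cite[\S A.2.6]{Lurie} and \cite{Beke}.
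\end{paragr}

\begin{theo}[Smith]\label{Smith}
Let $\W$ be a perfect class in a locally presentable category. Let $I$ be a set of morphisms such that every morphism with the right lifting property with respect to $I$ is in $\W$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] For every pushout $X\to Y$ of an element of $I$ and every $X\to X'$ in $\W$, the morphism $Y\to Y\amalg_XX'$ is in $\W$.
\item[(b)] The $I$-cofibrations that lie in $\W$ are stable under pushouts.
\end{itemize}
Then there is a combinatorial model structure with weak equivalences $\W$ and generating cofibrations $I$. In case (a) it is left proper.
\end{theo}

\section{Integration of diagrams of higher categories}\label{SecInt}

Throughout this section, $1\leq d\leq\omega$ and $I$ is a small category.

\begin{paragr}\label{DefInt}
The \emph{integral}, or Grothendieck construction, of a functor $F:I\to\nCat{d}$ is the $d$-category $\int F$ whose objects are the pairs $(i,x)$ with $x$ an object of $F(i)$, and whose $1$-homs are
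\[
\Big(\textstyle\int F\Big)\big((i,x),(i',x')\big)=\displaystyle\coprod_{g:i\to i'}F(i')\big(F(g)x,x'\big).
\]
A morphism $\int F\to X$ amounts to a \emph{lax cocone}. This consists of morphisms $t_i:F(i)\to X$ and of strict transformations $t_g:t_i\Rightarrow t_{i'}F(g)$, compatible with the identities and composition of $I$. An ordinary cocone is the case where all $t_g$ are identities. The product $\int F\times\int F'$ is the integral of $(i,i')\mapsto F(i)\times F'(i')$.
\end{paragr}

\begin{df}
Let $F:I\to\nCat{d}$ be equipped with a cocone of vertex $X$. For $\theta\in\Theta_d$ and $\sigma:\theta\to X$, let $I_\sigma$ be the category of pairs $(i,s)$, where $s:\theta\to F(i)$ lifts $\sigma$. We call the cocone \emph{aspherical} if every $I_\sigma$ has a contractible nerve.
\end{df}

\begin{lemma}\label{Asph}
For an aspherical cocone, $\hocolim_i\NT F(i)\to\NT X$ is a weak equivalence.
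\end{lemma}

\begin{proof}
By \cite{Th79}, the source is equivalent over $\NT X$ to the nerve of the Grothendieck construction of $i\mapsto\Theta_d/F(i)$. This category is fibred over $\Theta_d/X$, with fibres the $I_\sigma$. Theorem A \cite{Quillen} applies.
\end{proof}

\begin{prop}\label{Int}
\begin{itemize}
\item[(a)] If $F\to F'$ is objectwise an $m$-equivalence, then $\int F\to\int F'$ is an $m$-equivalence.
\item[(b)] An aspherical cocone induces a Thomason equivalence $\int F\to X$.
\end{itemize}
\end{prop}

\begin{proof}
Put $E=\int F$ and $E/i=E\times_I(I/i)$. We claim that the cocone $(E/i\to E)_i$ is aspherical. An object $\theta$ of $\Theta_d$ has objects $0,\dots,q$, and $\theta(a,b)$ is connected for $a\leq b$ and empty otherwise. So every morphism from $\theta$ to a category factors uniquely through $[q]$. Hence $I_\sigma$ is the category of objects of $I$ under the image of $q$, which has an initial object.

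The morphism $E/i\to F(i)$ sending $((i',x),g:i'\to i)$ to $F(g)x$ is natural in $i$. It has the section $x\mapsto((i,x),1_i)$. The $1$-cells $(g,1_{F(g)x})$ form a strict transformation from the identity of $E/i$ to the resulting idempotent. So $E/i\to F(i)$ is a Thomason equivalence. With Lemma \ref{Asph} we obtain weak equivalences
\[
\NT E\longleftarrow\hocolim_i\NT(E/i)\longrightarrow\hocolim_i\NT F(i),
\]
natural in $F$. Assertion (a) follows, since homotopy colimits preserve $m$-equivalences. Given a cocone of vertex $X$, both maps lie over $\NT X$, and (b) follows from Lemma \ref{Asph}.
\end{proof}

In the next statement, monoidal structures are cartesian, and \emph{no symmetry is required}.

\begin{prop}\label{Inverse}
There is a lax monoidal functor $R$ from simplicial sets to $\nCat{d}$ such that $NR$ and $RN$ are joined to the identity functors by zigzags of monoidal natural weak equivalences.
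\end{prop}

\begin{proof}
For a finite sequence $w=(\theta_1,\dots,\theta_s)$ of objects of $\Theta_d$, put $K_w=\theta_1\times\dots\times\theta_s$. The space $|K_w|$ is contractible. For a $d$-category $X$, let $R_dX$ be the category of pairs $(w,K_w\to X)$, whose arrows are all the morphisms $K_w\to K_{w'}$ over $X$. Let $Q_dX$ be the integral of the functor $(w,K_w\to X)\mapsto K_w$. There are natural morphisms
\[
X\longleftarrow Q_dX\longrightarrow R_dX .
\]
The second is a Thomason equivalence by Proposition \ref{Int}(a). So is the first, by Proposition \ref{Int}(b): for $\sigma:\theta\to X$, the category of lifts of $\sigma$ has an initial object, given by $w=(\theta)$ and $1_\theta$. Concatenation of sequences and product of morphisms make $R_d$ and $Q_d$ lax monoidal, with units given by the empty sequence. Both transformations are monoidal.

For a simplicial set $S$, let $RS$ be the category of pairs $(w,NK_w\to S)$, where $w$ is now a sequence of objects of $\Theta_1=\Delta$. Let $QS$ be the Bousfield--Kan homotopy colimit of the $NK_w$ over $RS$. A $q$-simplex of $QS$ is a chain of $q$ arrows of $RS$ together with a $q$-simplex of the first $NK_w$. As before, $S\leftarrow QS\to NRS$ are monoidal transformations of lax monoidal functors. They are weak equivalences, because the category of lifts of a simplex of $S$ has an initial object and the $NK_w$ are contractible. In particular $R$ preserves weak equivalences.

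Finally, $RN$ coincides with $R_1$ on categories. So there are monoidal zigzags of Thomason equivalences $RNX\simeq RNR_dX=R_1R_dX\simeq R_dX\simeq X$.
\end{proof}

\section{The case of low levels}\label{SecLow}

\begin{paragr}\label{Cyl}
Let $\varphi:K\to L$ be a morphism between finitely presentable $d$-categories, with $d\geq1$. Put
\[
\mathrm{Cyl}(\varphi)=\int\big(K\xleftarrow{\ 1\ }K\xrightarrow{\ \varphi\ }L\big),
\]
and let $j_\varphi:K\to\mathrm{Cyl}(\varphi)$ be the inclusion of the left-hand copy of $K$. Up to isomorphism, the $j_\varphi$ form a set $J_d$. By \ref{DefInt}, the pushout of $j_\varphi$ along $g:K\to X$ is the inclusion of $X$ in $\int(X\xleftarrow{g}K\xrightarrow{\varphi}L)$.
\end{paragr}

\begin{lemma}\label{RLP}
A morphism $p:X\to Y$ with the right lifting property with respect to $J_d$ is a Thomason equivalence.
\end{lemma}

\begin{proof}
Let $\varphi:K\to L$ be as above, and let $a:K\to X$ and $b:L\to Y$ satisfy $pa=b\varphi$. The cocone $(b\varphi,b\varphi,b)$ defines a morphism $\mathrm{Cyl}(\varphi)\to Y$, which has a lift extending $a$. This lift provides $\ell:L\to X$ with $p\ell=b$, and strict transformations $a\Leftarrow a'\Rightarrow\ell\varphi$ that $p$ sends to identities.

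The arrow $p$ is a filtered colimit of such arrows $\varphi$, and $\Ex^\infty N$ preserves filtered colimits and finite products. Hence any commutative square from $\partial\Delta^q\subset\Delta^q$ to $\Ex^\infty Np$ factors through some $\Ex^\infty N\varphi$. Its bottom simplex therefore lifts to a simplex whose boundary is joined to the top map by two homotopies over the base. Extend these homotopies to $\Delta^q$ in the Kan complex $\Ex^\infty NX$. We get a simplex with the prescribed boundary, whose image is homotopic to the bottom simplex relative to $\partial\Delta^q$. This lifting property characterizes weak equivalences between Kan complexes \cite{DI}.
\end{proof}

\begin{paragr}\label{Words}
Let $\mathcal{M}$ be the following category. Its objects are the finite words in two letters $\kappa$ and $\lambda$. A morphism $w\to w'$ is a choice, for every occurrence of $\kappa$ in $w$, to keep it, erase it or change it into $\lambda$, in such a way that the result is $w'$. Concatenation makes $\mathcal{M}$ a strict monoidal category.

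Let $A$ be a category enriched in $\nCat{d}$, and let $g:K\to A(a,b)$ and $\varphi:K\to L$ be given. Put $L_\kappa=K$ and $L_\lambda=L$. For objects $x,y$ of $A$, define $F_{x,y}:\mathcal{M}\to\nCat{d}$ as follows. It sends the empty word to $A(x,y)$, and
\[
F_{x,y}(w_1\cdots w_s)=A(x,a)\times L_{w_1}\times A(b,a)\times L_{w_2}\times\dots\times L_{w_s}\times A(b,y).
\]
Changing $\kappa$ into $\lambda$ acts by $\varphi$. Erasing $\kappa$ acts by $g$, followed by composition with the two adjacent factors. Composition in $A$ gives natural, associative and unital morphisms $F_{x,y}(w)\times F_{y,z}(w')\to F_{x,z}(ww')$. So the formula $A'(x,y)=\int F_{x,y}$ defines an enriched category $A'$ with the same objects as $A$.
\end{paragr}

\begin{lemma}\label{Pushout}
The inclusion $A\to A'$ is the pushout of $\Sigma j_\varphi$ along the morphism $\Sigma K\to A$ defined by $g$.
\end{lemma}

\begin{proof}
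An enriched functor $A'\to B$ consists of a map on objects and of lax cocones $(t_w,t_e)$ on the $F_{x,y}$, compatible with units and concatenation. Restriction to the empty word gives a functor $H:A\to B$. The inclusions $\{1_a\}\times K\times\{1_b\}\subset F_{a,b}(\kappa)$ and $\{1_a\}\times L\times\{1_b\}\subset F_{a,b}(\lambda)$ give morphisms $H_\kappa:K\to B(Ha,Hb)$ and $H_\lambda:L\to B(Ha,Hb)$, with strict transformations $Hg\Leftarrow H_\kappa\Rightarrow H_\lambda\varphi$. These are exactly the data of a functor from the pushout to $B$.

Conversely, suppose such data are given. Compatibility with concatenation forces $t_w$ to be the product of the morphisms $H$, $H_\kappa$, $H_\lambda$ on the factors of $F_{x,y}(w)$, followed by composition in $B$. A morphism $e$ of $\mathcal M$ with source $w$ is uniquely a concatenation of morphisms whose sources are the letters of $w$. So $t_e$ is forced in the same way, as a product of identities and of the two given transformations, followed by composition. These formulas define lax cocones because composition in $B$ is a morphism of $d$-categories. They respect concatenation because that composition is associative and $H$ is a functor.
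\end{proof}

\begin{theo}\label{Low}
Let $k\in\{0,1\}$, $k<n\leq\omega$ and $0\leq m\leq\infty$. There is a left proper combinatorial model structure on $\nCat{n}$ with weak equivalences $\W_k^m$. For $m=\infty$, its underlying $\infty$-category is that of $(\infty,k)$-categories.
\end{theo}

\begin{proof}
Put $N^{(m)}=\mathrm{cosk}_{m+1}\Ex^\infty N$ for finite $m$, and $N^{(\infty)}=N$. This functor preserves finite products and filtered colimits. The class $\W_k^m$ is the inverse image under $N^{(m)}_*$ of the weak equivalences of simplicial sets if $k=0$, and of simplicial categories if $k=1$. So it is perfect, by \ref{Perfect}. We apply Theorem \ref{Smith}(a).

For $k=0$, take $I=J_n$. The lifting condition is Lemma \ref{RLP}. Condition (a) follows from the description of pushouts in \ref{Cyl} and from Proposition \ref{Int}(a).

For $k=1$, let $I$ consist of $\varnothing\to D_0$ and of the suspensions of the elements of $J_{n-1}$. A morphism with the lifting property is surjective on objects, and is a Thomason equivalence on $1$-homs by Lemma \ref{RLP}. So it is in $\W_1^m$. Condition (a) is clear for $\varnothing\to D_0$. Let $u:A\to B$ be in $\W_1^m$, and let $u':A'\to B'$ be obtained by attaching $\Sigma j_\varphi$ along $g$ and along $ug$. By Lemma \ref{Pushout}, each $A'(x,y)\to B'(ux,uy)$ is the integral of a transformation whose components are finite products of $m$-equivalences. It is an $m$-equivalence by Proposition \ref{Int}(a). No objects have been added, so $(\pi_0)_*u'$ is essentially surjective, as $(\pi_0)_*u$ is. Thus $u'\in\W_1^m$.

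For $k=0$, the last assertion follows from Proposition \ref{Inverse}. For $k=1$, apply the functors and transformations of that proposition to $1$-homs, which is possible because they are lax monoidal. We obtain functors $N_*$ and $R_*$ between $\nCat{n}$ and simplicial categories. They are mutually inverse up to zigzags of natural Dwyer--Kan equivalences, and they preserve Dwyer--Kan equivalences. So they induce an equivalence between the $\infty$-categorical localizations.
\end{proof}

\begin{prop}\label{OneTypes}
Let $1\leq k<n\leq\omega$ and $m\in\{0,1\}$. There is a combinatorial model structure on $\nCat{n}$ with weak equivalences $\W_k^m$ and with the folk cofibrations.
\end{prop}

\begin{proof}
Let $\tau$ replace each $k$-hom by its set of components if $m=0$, and by its fundamental groupoid if $m=1$. This is the reflection of $\nCat{n}$ onto $k$-categories, or onto $(k+1)$-categories with invertible $(k+1)$-cells. By \ref{Folk} it preserves folk cofibrations. The class $\W_k^m$ is the inverse image under $\tau$ of the equivalences, so it is perfect. A folk trivial fibration is surjective on cells with given boundary, and induces trivial fibrations on $k$-homs. The nerves of these are trivial Kan fibrations, because an oriental is obtained from its boundary by freely adjoining a cell. So folk trivial fibrations lie in $\W_k^m$. Finally, $\tau$ sends a cofibration lying in $\W_k^m$, and therefore each of its pushouts, to a folk trivial cofibration. Theorem \ref{Smith}(b) applies.
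\end{proof}

\section{Tori in commutative monoids}\label{SecTori}

\begin{paragr}\label{DefE}
Put $\Ci=\mathbb{R}/\mathbb{Z}$ and $\To=\Ci\times\Ci$. Let $M$ be a commutative monoid in $\nCat{d}$, with $1\leq d\leq\omega$, written additively. Let $\mu:X\times Y\to M$ be a morphism of $d$-categories. Two loops $\xi:\Ci\to|X|$ and $\eta:\Ci\to|Y|$ define a map
\[
t:\To\to|M|,\qquad t(s,s')=|\mu|\big(\xi(s),\eta(s')\big).
\]
For an integer $r\geq0$, we say that $(\xi,\eta)$ \emph{satisfies} $(E_r)$ if the two maps $\To\to|M|$ given by
\[
t(s,s')+(r+1)\,t(0,0)\qquad\text{and}\qquad t(s,0)+t(0,s')+r\,t(0,0)
\]
are freely homotopic. This only depends on the free homotopy classes of $\xi$ and $\eta$.
\end{paragr}

The identity at the start of the next proof is familiar from the study of Petri nets \cite{MM}.

\begin{lemma}\label{Aspherical}
Let $M$ be a commutative monoid in $\mathcal{C}at$ whose objects form a group. Then $\pi_i|M|=0$ for all $i\geq2$ and all base points.
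\end{lemma}

\begin{proof}
For arrows $g:a\to b$ and $h:b\to c$, functoriality and commutativity of addition give
\[
hg+1_b=(1_b+h)(g+1_b)=g+h .
\]
Let $H$ be the additive monoid of arrows with source $0$, regarded as a category with one object. By this identity, $\rho(g)=g+1_{-a}$ defines a functor $\rho:M\to H$. An element $p:0\to b$ of $H$ has exactly one lift with source $a$, namely $p+1_a$. It has exactly one lift with target $a$, namely $p+1_{a-b}$. So $|\rho|$ is a covering map.

It remains to recall why $|H|$ is aspherical. Let $H^{\mathrm{gp}}$ be the group completion of $H$. The comma category of $H\to H^{\mathrm{gp}}$ under the unique object has the elements $z$ of $H^{\mathrm{gp}}$ as objects, and one arrow $z\to z+p$ for each $p\in H$. It is filtered because $H$ is commutative. So $|H|\simeq|H^{\mathrm{gp}}|$ by Theorem A.
\end{proof}

\begin{prop}\label{Stable}
In the situation of \ref{DefE}, every pair $(\xi,\eta)$ satisfies $(E_r)$ for some $r$.
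\end{prop}

\begin{proof}
Deform $\xi$ and $\eta$ into the $1$-skeleta. They then lie in the nerves of the categories obtained from $X$ and $Y$ by discarding all cells of dimension at least $2$. This operation preserves products, so we may assume $d=1$. We may also assume that $X$ and $Y$ are connected. Let $x$ be an object in the image of $\mu$. We replace $M$ by the union of the components of the multiples of $x$, which is a submonoid.

Let $M'$ be obtained from $M$ by inverting all objects in the monoid of objects, and their identities in the monoid of arrows. Like any localization of commutative monoids, it is a filtered colimit of copies of $M$, the transition functors being translations by objects. It is a commutative monoid in $\mathcal{C}at$ whose objects form a group.

The maps $t(s,s')+t(0,0)$ and $t(s,0)+t(0,s')$ coincide on the $1$-skeleton $\Ci\vee\Ci$ of $\To$. By Lemma \ref{Aspherical}, they are therefore homotopic in $|M'|$. Since $\To$ is a finite complex, $[\To,|-|]$ commutes with filtered colimits. So they are homotopic in $|M|$ after translation by some object. That object lies in the component of $rx$ for some $r$, and $(E_r)$ follows.
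\end{proof}

\begin{paragr}\label{Circles}
For an ordered set $Q$, let $\Sym Q$ be the free commutative monoid on its elements. Declare $q_1+\dots+q_w\leq q_1'+\dots+q_w'$ if $q_i\leq q_i'$ for all $i$, after a suitable renumbering. This makes $\Sym Q$ an ordered commutative monoid. As an ordered set it is the disjoint union of the sets $\Sym^wQ$ of elements of \emph{weight} $w$.

For $j\geq1$, let $Z_j=2^{-j-1}\mathbb{Z}/\mathbb{Z}\subset\Ci$. We order it by making each element of $2^{-j}\mathbb{Z}/\mathbb{Z}$ smaller than its two neighbours. We identify $|Z_j|$ with $\Ci$, linearly on the edges.
\end{paragr}

\begin{prop}\label{Unbounded}
Take $X=Y=Z_j$ and $M=\Sym(Z_j\times Z_j)$. Let $\mu$ be the inclusion of the generators, and let $\xi$ and $\eta$ be the identity of $\Ci$. For fixed $r$, the pair $(\xi,\eta)$ does not satisfy $(E_r)$ when $j$ is large enough.
\end{prop}

\begin{proof}
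Put $w=r+2$. Let $p:\To\to\CP^1$ be the map of degree $1$ collapsing $\Ci\vee\Ci$ to the point $\infty$. Identify the $w$-th symmetric power of $\CP^1$ with $\CP^w$ in the usual way, by means of the roots of binary forms. Consider the continuous symmetric map
\[
\sigma:\To^w\to\CP^w,\qquad \sigma(z_1,\dots,z_w)=p(z_1)+\dots+p(z_w).
\]
The map $\gamma(z)=\sigma(z,0,\dots,0)$ is $p$ followed by the inclusion of a projective line. It is nonzero on $H_2$, so it is not null-homotopic.

Embed $\CP^w$ smoothly in a Euclidean space. Choose $\delta>0$ and a retraction $\nu$ of its open $\delta$-neighbourhood onto it. By uniform continuity, the following holds for large $j$: if two points of $\To^w=\Ci^{2w}$ differ by at most $2^{-j-1}$ in every coordinate, then their images under $\sigma$ are at distance less than $\delta$. Fix such a $j$.

The map $\sigma$ induces a map of sets $b:\Sym^w(Z_j\times Z_j)\to\CP^w$, and comparable elements have images at distance less than $\delta$. Extend $b$ affinely over the simplices of the nerve. Each simplex lands in the open $\delta$-ball around the image of its first vertex. So we may compose with $\nu$ and obtain a continuous map
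\[
\hat b:|\Sym^w(Z_j\times Z_j)|\to\CP^w .
\]

The two maps in $(E_r)$ are the realizations of the monotone maps $F,G:Z_j\times Z_j\to\Sym^w(Z_j\times Z_j)$ given by the formal sums
\[
F(s,s')=(s,s')+(r+1)(0,0),\qquad G(s,s')=(s,0)+(0,s')+r(0,0).
\]
The map $bG$ is constant, with value $w\cdot\infty$. Hence $\hat b\,|G|$ is constant. On the other hand, $bF$ is the restriction of $\gamma$ to $Z_j\times Z_j$. Hence $\hat b\,|F|=\nu\gamma'$, where $\gamma'$ is the affine interpolation of $\gamma$ on the triangulation $|Z_j\times Z_j|$ of $\To$. Each simplex of this triangulation lies in a square of side $2^{-j-1}$. On it, both $\gamma$ and $\gamma'$ take values in the open $\delta$-ball around the image of the first vertex. So the straight-line homotopy, followed by $\nu$, joins $\hat b\,|F|$ to $\gamma$. Therefore $|F|$ and $|G|$ are not homotopic.
\end{proof}

Proposition \ref{Stable} explains why the method of Section \ref{SecLow} stops at level $1$. To apply a functor to $2$-homs one needs it to respect the interchange law, hence the symmetry.

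\begin{cor}
There is no lax \emph{symmetric} monoidal functor $R$ from simplicial sets to $\nCat{\omega}$ such that $NR$ is joined to the identity by a zigzag of monoidal natural weak equivalences.
\end{cor}

\begin{proof}
Let $S$ be a simplicial circle and $H$ a simplicial abelian group of type $K(\mathbb{Z},2)$. Let $S\times S\to H$ classify the fundamental class. Given $R$, we would obtain a commutative monoid $M=RH$ and a morphism $\mu:RS\times RS\to M$. Let $\xi$ and $\eta$ be homotopy equivalences $\Ci\to|RS|$. The zigzag identifies the monoid $[\To,|M|]$ with $\mathbb{Z}$, and $t$ with a generator. The other terms of $(E_r)$ factor through a circle, so they vanish. Thus $(E_r)$ fails for every $r$, contrary to Proposition \ref{Stable}.
\end{proof}

\section{The case of higher levels}\label{SecHigh}

In this section, $2\leq k<n\leq\omega$.

\begin{paragr}\label{DefA}
Let $X$ and $Y$ be ordered sets, and put $M=\Sym(X\times Y)$. We define a $3$-category $A(X,Y)$, using a labelled version of the planar diagrams of \cite{KS}. It has one object, and its $1$-cells are the natural numbers, composed by addition. To describe a $2$-cell from $a$ to $b$, draw a top row of $a$ points and a bottom row of $b$ points. The $2$-cell consists of:
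\begin{itemize}
\item an order-preserving partial bijection between the rows, drawn as a family of strands;
\item a label in $Y$ for each unmatched top point, and a label in $X$ for each unmatched bottom point;
\item an element of $M$.
\end{itemize}
Horizontal composition juxtaposes the diagrams and adds the elements of $M$. Vertical composition stacks the diagrams, adds the elements of $M$, and removes each point of the middle row as follows. Two strands meeting there are joined. A label meeting a strand moves to the other end of the strand, which disappears. If a label $x\in X$ from the upper diagram meets a label $y\in Y$ from the lower one, both disappear and $(x,y)$ is added to the element of $M$.

The composite of any stack of diagrams is read off from its maximal chains of strands. Since $M$ is commutative, the associativity, unit and interchange laws hold. We order the $2$-cells with a given partial bijection by comparing all the labels and the elements of $M$. Both compositions are monotone. The $3$-cells of $A(X,Y)$ are these inequalities.

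The $2$-homs from $0$ to $1$, from $1$ to $0$ and from $0$ to $0$ are $X\times M$, $Y\times M$ and $M$. We identify $X$ and $Y$ with the parts of weight $0$ of the first two. Vertical composition then restricts to the inclusion $X\times Y\to M$ of the generators.
\end{paragr}

\begin{paragr}\label{Tests}
We define $(k+1)$-categories, and hence $n$-categories, by
\begin{gather*}
U^0=\Sigma^{k-2}A(\varnothing,\varnothing),\qquad A_j=\Sigma^{k-2}A(Z_j,Z_j),\\
U_j^+=\Sigma^{k-2}A(Z_j,\varnothing),\qquad U_j^-=\Sigma^{k-2}A(\varnothing,Z_j).
\end{gather*}
There are inclusions $U^0\subset U_j^\pm\subset A_j$. The $k$-homs of $\Sigma^{k-2}A(X,Y)$ are the $2$-homs of $A(X,Y)$, together with some points.

Let $Z_j\to Z_1$ fix $0$ and $1/2$, and send the open arcs $(0,1/2)$ and $(1/2,1)$ to $1/4$ and $3/4$. This map is monotone, and its realization is homotopic to the identity of $\Ci$. It induces morphisms
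\[
c_j^\pm:U_j^\pm\to U_1^\pm
\]
under $U^0$. They are bijective on cells of dimension less than $k$. The $2$-homs of $A(X,\varnothing)$ and $A(\varnothing,X)$ are finite disjoint unions of powers of $X$, because $M$ is then a point. So the $c_j^\pm$ belong to $\W_k$.
\end{paragr}

\begin{lemma}\label{AGaunt}
For every connected finite CW-complex $C$, the $k$-category $h_CA_j$ is gaunt.
\end{lemma}

\begin{proof}
Suspension commutes with $h_C$ and preserves gaunt objects, so we may assume $k=2$. Since $C$ is connected, a $2$-cell of $h_CA_j$ has a well-defined partial bijection and a well-defined weight. If the $2$-cell is invertible, the bijection is total and the weight is zero. The corresponding part of the $2$-hom is a single point, the identity. A weakly invertible $1$-cell is therefore invertible in the monoid $\mathbb{N}$, and so it is the identity.
\end{proof}

\begin{paragr}\label{DefG}
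The $k$-category $U^0$ is freely generated by a $(k-2)$-cell $c$, with its iterated sources and targets, and by a $(k-1)$-cell $f:c\to c$. Let $G^+$ be obtained from it by freely adjoining a $k$-cell $1_c\to f$, and $G^-$ by freely adjoining a $k$-cell $f\to1_c$. Let $G$ be obtained from $U^0$ by freely adjoining four $k$-cells
\[
\alpha,\alpha_0:1_c\to f,\qquad \beta,\beta_0:f\to1_c .
\]
So $G$ is the amalgamated sum, under $U^0$, of two copies of $G^+$ and two copies of $G^-$. All these $k$-categories are cofibrant. Using the composition of $k$-cells along $(k-1)$-cells, define two $k$-cells of $G$ by
\[
\ell_r=(\beta\alpha)(\beta_0\alpha_0)^{r+1},\qquad \ell_r'=(\beta_0\alpha)(\beta\alpha_0)(\beta_0\alpha_0)^r .
\]

Let $B$ be an $n$-category, and let $e^\pm:G^\pm\to h_\Ci B$ be two morphisms that agree on $U^0$. They amount to cells $c$ and $f$ of $B$, and to homotopy classes of loops $\xi$ in $|B(1_c,f)|$ and $\eta$ in $|B(f,1_c)|$. Since $k\geq2$, the Eckmann--Hilton argument shows that $B(1_c,1_c)$ is a commutative monoid in $\nCat{(n-k)}$. With composition
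\[
\mu:B(1_c,f)\times B(f,1_c)\to B(1_c,1_c),
\]
we are in the situation of \ref{DefE}.

Let $p_1,p_2,o:\To\to\Ci$ be the two projections and the constant map with value $0$. Define $\hat e:G\to h_\To B$ by
\[
\alpha\mapsto p_1^*\xi,\qquad\alpha_0\mapsto o^*\xi,\qquad\beta\mapsto p_2^*\eta,\qquad\beta_0\mapsto o^*\eta .
\]
Its restrictions to the four copies of $G^\pm$ are $p_1^*e^+$, $o^*e^+$, $p_2^*e^-$ and $o^*e^-$. By construction, \emph{$(\xi,\eta)$ satisfies $(E_r)$ if and only if $\hat e(\ell_r)=\hat e(\ell_r')$.}
\end{paragr}

\begin{paragr}\label{Sandwich}
Let $\W$ be any class of morphisms of $\nCat{n}$ that contains the $c_j^\pm$ and is contained in $\W_k^2$. In the localized category $\W^{-1}\nCat{n}$, let
\[
u_j^\pm:U_1^\pm\to A_j
\]
be the inverse of $c_j^\pm$ followed by the inclusion. The morphisms $u_j^+$ and $u_j^-$ have the same restriction to $U^0$.
\end{paragr}

\begin{prop}\label{Key}
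In $\W^{-1}\nCat{n}$, there is no object $P$ with morphisms $u^\pm:U_1^\pm\to P$ and $\pi_j:P\to A_j$, for $j\geq1$, such that $u^+$ and $u^-$ have the same restriction to $U^0$ and $\pi_ju^\pm=u_j^\pm$ for all $j$.
\end{prop}

\begin{proof}
Suppose they exist. By Lemma \ref{hC}, $h_\Ci$ and $h_\To$ induce functors from $\W^{-1}\nCat{n}$ to $\Ho(\nCat{k})$. The transformations $p_1^*$, $p_2^*$ and $o^*$ remain natural for the induced functors.

Let $s_j^\pm:G^\pm\to h_\Ci U_j^\pm$ extend the inclusion of $U^0=h_\Ci U^0$ and send the generating $k$-cell to the identity loop of $|Z_j|$. Then $h_\Ci(c_j^\pm)s_j^\pm=s_1^\pm$. Let $e_j^\pm$ be $s_j^\pm$ followed by the morphism $h_\Ci U_j^\pm\to h_\Ci A_j$. In $\Ho(\nCat{k})$ we have $e_j^\pm=h_\Ci(u_j^\pm)s_1^\pm$. The torus defined by the pair $e_j^\pm$ is that of Proposition \ref{Unbounded}.

Since $G^\pm$ is cofibrant, $h_\Ci(u^\pm)s_1^\pm$ is represented by a morphism $e^\pm:G^\pm\to h_\Ci P$ of $\nCat{k}$. By hypothesis, the restrictions of $e^+$ and $e^-$ to $U^0$ are homotopic. As $U^0\to G^-$ is a cofibration and $h_\Ci P$ is fibrant, the homotopy extension property allows us to choose $e^-$ so that they are equal. We have
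\begin{equation}\label{Eq}
h_\Ci(\pi_j)\,e^\pm=e_j^\pm\qquad\text{in }\Ho(\nCat{k}).
\end{equation}
Apply Proposition \ref{Stable} to the loops in $P$ defined by $e^\pm$. It gives an integer $r$, \emph{independent of $j$}, such that $\hat e(\ell_r)=\hat e(\ell_r')$.

Represent $h_\To(\pi_j)\,\hat e$ by a morphism $g_j:G\to h_\To A_j$ of $\nCat{k}$. By \eqref{Eq} and the naturality of $p_1^*$, $p_2^*$ and $o^*$, the restrictions of $g_j$ and $\hat e_j$ to each of the four copies of $G^\pm$ are equal in $\Ho(\nCat{k})$. By Lemmas \ref{Gaunt} and \ref{AGaunt} they are equal in $\nCat{k}$. Hence $g_j=\hat e_j$.

Regard $\ell_r$ and $\ell_r'$ as morphisms $D_k\to G$. In $\Ho(\nCat{k})$ we get
\[
\hat e_j\,\ell_r=h_\To(\pi_j)\,\hat e\,\ell_r=h_\To(\pi_j)\,\hat e\,\ell_r'=\hat e_j\,\ell_r' .
\]
Since $D_k$ is cofibrant, Lemma \ref{Gaunt} gives $\hat e_j(\ell_r)=\hat e_j(\ell_r')$. So $(E_r)$ holds in $\Sym(Z_j\times Z_j)$ for every $j$. This contradicts Proposition \ref{Unbounded}.
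\end{proof}

Recall that a \emph{weak pushout} is defined like a pushout, without the uniqueness requirement.

\begin{theo}\label{High}
Let $\W$ be as in \ref{Sandwich}. In $\W^{-1}\nCat{n}$, the family $(A_j)_{j\geq1}$ has no product, and the diagram $U_1^+\leftarrow U^0\to U_1^-$ has no weak pushout.
\end{theo}

\begin{proof}
Suppose $P$ is a product, with projections $\pi_j$. The families $(u_j^+)_j$ and $(u_j^-)_j$ define morphisms $u^\pm:U_1^\pm\to P$. Their restrictions to $U^0$ have the same projections, so they are equal. Suppose instead that $(P,u^+,u^-)$ is a weak pushout. Then each pair $(u_j^+,u_j^-)$ factors through some morphism $\pi_j:P\to A_j$. Both cases contradict Proposition \ref{Key}.
\end{proof}

\section{Only three levels come from model categories}\label{SecEnd}

The homotopy category of a model category has products, computed on fibrant objects. It also has weak pushouts, given by homotopy pushouts.

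\begin{proof}[Proof of Theorem \ref{Main}]
By Theorem \ref{Low}, (a) implies (b), (e) and the last assertion. Condition (b) implies (c) and (d) by the remark above. So does (e), since the $\infty$-category of $(\infty,k)$-categories is complete and cocomplete \cite{BSP}. If $k\geq2$, the class $\W_k$ contains the $c_j^\pm$ and is contained in $\W_k^2$, so (c) and (d) both fail by Theorem \ref{High}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainTrunc}]
Existence is Theorem \ref{Low} for $k\leq1$, and Proposition \ref{OneTypes} for $k\geq 2$ and $m\leq1$. If $k\geq2$ and $m\geq2$, then $\W_k\subset\W_k^m\subset\W_k^2$, and Theorem \ref{High} applies.
\end{proof}

For finite $n$, the class $\W_n$ is that of the folk structure. This gives the statement of the title.

\begin{cor}
For finite $n\geq2$ and $0\leq k\leq n$, the class $\W_k$ is the class of weak equivalences of a model structure on $\nCat{n}$ if and only if $k\in\{0,1,n\}$.
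\end{cor}

\begin{rem}
Weakening the axioms of a model category does not help. For $2\leq k<n$, Theorem \ref{High} shows that $\W_k^{-1}\nCat{n}$ is not the homotopy category of any $\infty$-category with pushouts, nor of any $\infty$-category with countable products. It is not the underlying category of a derivator defined on all small categories either. Adding higher cells does not help: the objects of \ref{Tests} have dimension $k+1$, and the product and weak pushout are still missing among $\omega$-categories.
\end{rem}

\begin{rem}
Two questions remain open. For $k\geq2$, we do not characterize the $(\infty,k)$-categories that come from strict $\omega$-categories. Also, the $m$-equivalences of Definition \ref{DefW} can be replaced by an arbitrary basic localizer in the sense of Grothendieck. Theorem \ref{High} applies to those contained in the $2$-equivalences, but our argument does not cover the others.
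\end{rem}

\end{document}
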